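# A Short Proof of a Sharper Bound for the $k$-Level in Arrangements of Pseudoplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharir and Ziv proved that the $k$-level in an arrangement of $n$ pseudoplanes in $\mathbb R^3$ has $O(nk^{5/3})$ vertices. Their proof combines topological sweeping, a Crossing Lemma for pseudolines, and a randomized vertical decomposition. We give a short, self-contained proof that uses none of these tools. It rests on one lemma about a point walking on a single pseudoplane, followed by two double counts. The proof yields the stronger bound $O(nk^{3/2})$, and it does not need the assumption that the projections of all the intersection curves form a family of pseudolines.

## 1. Introduction

Consider a family $\Lambda$ of $n$ non-vertical planes, or pseudoplanes, in general position in $\mathbb R^3$. The *level* of a point is the number of surfaces of $\Lambda$ strictly below it. The *complexity of the $k$-level* of the arrangement $\mathcal A(\Lambda)$ is the number of its vertices at level $k$. For planes, these vertices are dual to the triangles, spanned by a set of $n$ points, whose planes have exactly $k$ of the points below them.

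Dey and Edelsbrunner [DE94] bounded the number of halving triangles by $O(n^{8/3})$, and Agarwal, Aronov, Chan and Sharir [AACS98] obtained $O(nk^{5/3})$ for general $k$. Sharir, Smorodinsky and Tardos [SST01] improved this to $O(nk^{3/2})$; a dual form of their argument appears in Chan [C10]. A recent preprint of Cao, Qi and Wang [CQW26] gives $O(nk^{3/2-\varepsilon})$ for some $\varepsilon>0$. As its authors note, that proof does not directly apply to pseudoplanes.

Pseudoplanes were treated by Sharir and Ziv [SZ19]. They proved the bound $O(nk^{5/3})$ for families in general position with the following properties.

1. Each surface is the graph of a continuous function on $\mathbb R^2$.
2. Every two surfaces meet in a connected, unbounded, $x$-monotone curve.
3. Every three surfaces have exactly one common point.
4. The $xy$-projections of all $\binom n2$ intersection curves form a family of pseudolines.

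Following [DE94], they estimate a number of crossings in two ways. Their upper bound is a version of the Lovász Lemma, proved with the sweeping theorem of Snoeyink and Hershberger [SH89]. Their lower bound uses the planarity theorem of Tamaki and Tokuyama [TT03], the Crossing Lemma, and a geometric analysis of five surfaces. Both bounds rely on property 4. The dependence on $k$ then comes from a vertical decomposition and the moment bounds of Clarkson and Shor [CS89]. We know of no other proof of their theorem.

We prove the bound $O(nk^{3/2})$, for $k\ge1$, from properties 1–3 alone (Theorem 3.9). Both estimates on the number of crossings follow from Lemma 3.3, and the upper one is already sensitive to $k$. The only outside result we need is that a simple planar graph on $v$ vertices has at most $3v$ edges.

**Sources of the ideas.** Counting crossings of triangles with a common vertex is due to [DE94]. The quantities $r_a$ below, the form of the inequality in Lemma 3.7, and the concluding use of Cauchy–Schwarz come from [SST01], which is the closest earlier argument. The alternation in Lemma 3.3 is the classical antipodality argument, and part (a) of that lemma is a variant of the planar Lovász Lemma [L71, ELSS73]. For planes, the Lovász Lemma in space is due to [BFL90], its $k$-sensitive form to [AACS98], and the exact value in Lemma 3.5 to Welzl [W01]. Counting cyclic triples in a tournament vertex by vertex goes back to [KB40]; see [FW11] for its connection with triangles containing a point. The signs in Lemma 3.1 are the usual chirotope of an oriented matroid [BLSWZ99], and Lemma 3.8 is the basic sampling argument of [CS89].

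What we believe to be new is the way Lemmas 3.5 and 3.7 are derived from Lemma 3.3, and the resulting bound for pseudoplanes.

Section 2 explains the plan for planes. The complete proof is in Section 3.

## 2. The case of planes

This section is only motivation, and no later proof depends on it.

Dualize the planes to points, and let $[abcd]$ be the orientation of the tetrahedron $abcd$. Let $T$ be the set of oriented triangles with exactly $k$ points on their negative side, and put $t=|T|$. Seen from a point $a$, the triangles of $T$ incident to $a$ are the arcs of a directed graph $G_a$, drawn on a small sphere around $a$.

Rotate a plane through $a$, and count the arcs that go from its negative side to its positive side. By antipodality, the count changes by at most one when the plane passes a point. Up to an error of $n$, it is therefore a number $r_a$ that depends only on $a$. Using planes that are all parallel shows that $\sum_a r_a$ is about $t/2$, because every triangle has one middle vertex.

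The useful observation is that the count remains stable when it is restricted to the arcs whose planes have one prescribed point on the positive side and another on the negative side. Now two arcs $\alpha,\beta$ cross when the plane of each separates the ends of the other, in suitable directions. For fixed $\beta$, we may thus replace the condition "the plane of $\beta$ separates the ends of $\alpha$" by "a fixed reference plane separates the ends of $\alpha$". There are then $r_a$ choices for $\alpha$, and for each of them about $r_a$ choices for $\beta$. This gives about $r_a^2$ crossings, without the Crossing Lemma and without the convex chains of [SST01].

The argument involves only the signs $[abcd]$, and this is why it carries over to pseudoplanes.

## 3. The case of pseudoplanes

Let $\Lambda$ satisfy properties 1–3, and fix $0\le k\le n-3$. The surface $a$ is the graph of a function $f_a$. The curve $\gamma_{ab}=a\cap b$ projects onto the graph of a continuous function $g_{ab}:\mathbb R\to\mathbb R$; this is the usual meaning of property 2. The vertex $p_{abc}=a\cap b\cap c$ has $x$-coordinate $x_{abc}$.

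As in [SZ19], general position excludes points common to four surfaces and excludes tangencies. Thus $f_b-f_a$ changes sign across the graph of $g_{ab}$, and $\gamma_{ab}$ passes from one side of $c$ to the other at $p_{abc}$.

Name the surfaces $0,1,\dots,n-1$ in increasing order of height over a point $(0,y_0)$, where $y_0$ exceeds all the values $g_{ab}(0)$. With $\varepsilon_{ab}=\operatorname{sgn}(b-a)$, we then have

$$\operatorname{sgn}\bigl(f_b(x,y)-f_a(x,y)\bigr)=\varepsilon_{ab}\operatorname{sgn}\bigl(y-g_{ab}(x)\bigr).\tag{1}$$

**Lemma 3.1.** *There are signs $[abcd]=\pm1$, defined for distinct $a,b,c,d\in\Lambda$, that are reversed by every transposition of two arguments and have the following properties.*

*(a) For fixed $a,b,c$, the sign $[abcd]$ takes one value for all $d$ below $p_{abc}$, and the other value for all $d$ above $p_{abc}$.*

*(b) For fixed $a,b$, there are pairwise linearly independent vectors $v_c\in\mathbb R^2$, for $c\ne a,b$, such that $[abcd]=\operatorname{sgn}\det(v_c,v_d)$. Moreover, for each point $q\in\gamma_{ab}$ that is not a vertex, there is a vector $w$ such that $\det(w,v_d)$ is negative if $d$ is below $q$ and positive if $d$ is above $q$.*

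*Proof.* Let $\sigma_{ab}(c)$ be the sign of $f_c-f_a$ along the part of $\gamma_{ab}$ with $x>x_{abc}$. By (1), for any such $x$,

$$\chi(a,b,c):=\varepsilon_{ab}\,\sigma_{ab}(c)=\varepsilon_{ab}\,\varepsilon_{ac}\operatorname{sgn}\bigl(g_{ab}(x)-g_{ac}(x)\bigr).$$

The first expression is antisymmetric in $a,b$, and the second in $b,c$. Let $[abcd]$ be $\chi(a,b,c)$ times the sign of $f_d-f_a$ at $p_{abc}$. This is alternating in $a,b,c$ and satisfies (a).

At the point of $\gamma_{ab}$ with first coordinate $x$, the sign of $f_d-f_a$ is $\sigma_{ab}(d)\operatorname{sgn}(x-x_{abd})$. In particular,

$$[abcd]=\varepsilon_{ab}\,\sigma_{ab}(c)\,\sigma_{ab}(d)\operatorname{sgn}(x_{abc}-x_{abd}),$$

which is antisymmetric in $c,d$ as well. These two formulas give (b), with $v_c=\sigma_{ab}(c)\,(\varepsilon_{ab}x_{abc},\,1)$ and $w=(x,\,\varepsilon_{ab})$. ∎

Set $[abcd]=0$ when two arguments coincide, and write

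$$S_{abc}=\{d:[abcd]<0\}.$$

Then $S_{abc}$ and $S_{acb}$ are, in some order, the sets of surfaces below and above $p_{abc}$.

Let $T$ be the set of triples $(a,b,c)$ of distinct surfaces with $|S_{abc}|=k$, taken up to cyclic shifts. Every vertex at level $k$ has an orientation in $T$, so it suffices to bound $t=|T|$.

Let $G_a$ be the directed graph on $\Lambda\setminus\{a\}$ with an arc $(b,c)$ for each $(a,b,c)\in T$. We identify it with its set of arcs. Let $t_a$ be its number of arcs and $n_a$ its number of non-isolated nodes. Call a pair of surfaces *active* if it is contained in a member of $T$, and let $m$ be the number of active pairs. Then

$$\sum_a t_a=3t,\qquad \sum_a n_a=2m.\tag{2}$$

**Organization of this section.** Section 3.1 proves the main lemma. Sections 3.2 and 3.3 use it to bound the number of crossings from above and from below. Section 3.4 compares the two bounds.

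### 3.1 Antipodality along a walk

**Definition 3.2.** Let $q$ be a point of $a$ that lies on no other surface. The set of surfaces below $q$ and the set of surfaces above $q$ are both called *cuts at $a$*. An ordered pair $(b,c)$ *leaves* a set $S$ if $b\in S$ and $c\notin S$.

We use two kinds of cuts at $a$.

- The set $L_a=\{0,\dots,a-1\}$ is a cut, by (1).
- The set $S_{abc}\cup B$ is a cut for every $B\subseteq\{b,c\}$. Indeed, $\gamma_{ab}$ and $\gamma_{ac}$ cross on $a$ at $p_{abc}$, and we can take $q$ in any of the four surrounding cells.

For $R\subseteq G_a$, let $\operatorname{out}(R,S)$ be the number of arcs of $R$ that leave $S$. For distinct $d,e\neq a$, let

$$R_a(d,e)=\{(b,c)\in G_a:\ [abcd]>0>[abce]\}.$$

Finally, writing $z_+=\max(z,0)$, put

$$r_a=\operatorname{out}(G_a,L_a),\qquad \delta(s)=(k+1-s)_++\bigl(k+1-(n-1-s)\bigr)_+ .$$

**Lemma 3.3.** *Let $S$ be a cut at $a$.*

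*(a) We have $\operatorname{out}(G_a,S)+\delta(|S|)=r_a+\delta(a)$.*

*(b) If $R=G_a$ or $R=R_a(d,e)$, then $|\operatorname{out}(R,S)-\operatorname{out}(R,L_a)|\le n_a$.*

*Proof.* Choose a point $q$ that defines $S$ and does not share its $x$-coordinate with a vertex. Move $q$ on $a$, keeping $x$ fixed. Move it towards $y=+\infty$ if $S$ is the set below $q$, and towards $y=-\infty$ if $S$ is the set above $q$. By (1), the cut eventually becomes $L_a$. On the way, the surfaces join or drop out of the cut one at a time, each at most once.

Consider two cuts $U$ and $U\cup\{b\}$ that are consecutive on this walk, in either order, and put $s=|U|$. Apply Lemma 3.1(b) at the point where $q$ crosses $\gamma_{ab}$. After replacing $w$ by $-w$ if necessary, we have $U=\{c:\det(w,v_c)<0\}$.

Rotate a vector $u$ counterclockwise from $w$ to $-w$. The number

$$h(u)=|\{c:\det(u,v_c)<0\}|$$

starts at $s$ and ends at $n-2-s$. It makes one step for each $c\ne a,b$:

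- If $c\notin U$, then $u$ passes the direction $v_c$, where $h$ rises from $|S_{abc}|$ to $|S_{abc}|+1$. The pair $(b,c)$ leaves $U\cup\{b\}$ but not $U$.
- If $c\in U$, then $u$ passes the direction $-v_c$, where $h$ falls from $|S_{acb}|+1$ to $|S_{acb}|$. The pair $(c,b)$ leaves $U$ but not $U\cup\{b\}$.

No other pair leaves exactly one of the two cuts. So when $b$ is added to $U$, the leaving arcs of $G_a$ that are gained correspond to the steps $k\to k+1$ of $h$, and those that are lost correspond to the steps $k+1\to k$. These two kinds of steps alternate. Hence

$$\operatorname{out}(G_a,U\cup\{b\})-\operatorname{out}(G_a,U)=\mathbf 1_{\{s\le k\}}-\mathbf 1_{\{n-2-s\le k\}}=\delta(s)-\delta(s+1).$$

The left side of (a) is therefore constant along the walk. Since $|L_a|=a$, this proves (a).

For (b), note that $\operatorname{out}(R,\cdot)$ does not change if $b$ is isolated in $G_a$. It thus suffices to show that it always changes by at most one. We have just seen this for $R=G_a$, so let $R=R_a(d,e)$. If $b\in\{d,e\}$, then no arc of $R$ is incident to $b$, and there is no change. Otherwise, the arc gained or lost at direction $u$ belongs to $R$ exactly when

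$$\det(u,v_d)>0>\det(u,v_e).$$

These inequalities define a convex cone within the halfplane $\det(w,u)>0$ through which $u$ rotates. The gains and losses that belong to $R$ thus form a contiguous part of an alternating sequence, and their numbers differ by at most one. ∎

### 3.2 A dual version of the Lovász Lemma

**Definition 3.4.** A pair $\{b,c\}$ *pierces* a triple $(a,d,e)$ if

$$[bcad]=[bcde]=[bcea]\ne0 .$$

A *crossing at $a$* is an ordered pair of arcs $(b,c),(d,e)$ of $G_a$ such that

$$[abcd]>0>[abce]\qquad\text{and}\qquad[adeb]<0<[adec].\tag{3}$$

Let $X_a$ be the number of crossings at $a$, and let $X=\sum_aX_a$.

For planes, piercing means that the line through the dual points $b,c$ meets the triangle $ade$. It plays the role of containment in a corridor in [SZ19].

**Lemma 3.5.** *We have $\sum_a r_a=t/2$, and every pair pierces at most $(k+1)(k+2)$ members of $T$.*

*Proof.* Consider any tournament on $\Lambda$ in which, for each $a$, the set $I_a=\{d:d\to a\}$ is a cut at $a$. Let $Y$ be the number of members of $T$ whose three elements span a directed cycle. Call an element $a$ of a triple a *middle* element if exactly one of the other two lies in $I_a$. A cyclic triple has three middle elements, and a transitive triple has one.

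The members of $T$ with middle element $a$ correspond to the arcs of $G_a$ that leave either $I_a$ or its complement in $\Lambda\setminus\{a\}$. The complement is also a cut, and $\delta(s)=\delta(n-1-s)$. By Lemma 3.3(a), the two cuts are left by equally many arcs. Counting middle elements therefore gives

$$t+2Y=2\sum_a\operatorname{out}(G_a,I_a).$$

The transitive tournament with $I_a=L_a$ has $Y=0$, so $t=2\sum_ar_a$. Subtracting this identity and using Lemma 3.3(a) again, we get in general

$$Y=\sum_a\bigl(\operatorname{out}(G_a,I_a)-r_a\bigr)\le\sum_{a=0}^{n-1}\delta(a)=(k+1)(k+2).$$

Now fix $\{b,c\}$. For distinct $a,d\notin\{b,c\}$, let $d\to a$ if $[bcad]<0$. Direct every pair that contains $b$ or $c$ from its smaller element to its larger one. In this tournament $I_b=L_b$ and $I_c=L_c$, and every other $I_a$ has the form $S_{abc}\cup B$ with $B\subseteq\{b,c\}$. All these sets are cuts, and every triple pierced by $\{b,c\}$ is cyclic. ∎

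**Lemma 3.6.** $X\le 6m(k+1)(k+2)$.

*Proof.* Permuting the arguments in (3) gives

$$[bcad]=[bcea]=+1,\qquad [deab]=[deca]=-1.$$

Also $[bcde]=[debc]\neq0$. If this sign is $+1$, then $\{b,c\}$ pierces $(a,d,e)$. If it is $-1$, then $\{d,e\}$ pierces $(a,b,c)$.

In each of the two cases, the crossing is determined by an active pair, a member of $T$ pierced by it, and the choice of $a$ in that member. (The order of the piercing pair is forced by (3).) By Lemma 3.5, each case accounts for at most $3m(k+1)(k+2)$ crossings. ∎

### 3.3 A substitute for the Crossing Lemma

**Lemma 3.7.** *For every $a$, we have $X_a\ge r_a^2-4n_at_a$.*

*Proof.* Condition (3) says that $(b,c)$ belongs to $R_a(d,e)$ and leaves the cut $S_{ade}$. By Lemma 3.3(b),

$$X_a=\sum_{(d,e)\in G_a}\operatorname{out}\bigl(R_a(d,e),S_{ade}\bigr)\ \ge\ \sum_{(d,e)\in G_a}\operatorname{out}\bigl(R_a(d,e),L_a\bigr)-n_at_a .$$

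Exchange the order of counting in the last sum. Each of the $r_a$ arcs $(b,c)$ that leave $L_a$ is counted once for every arc $(d,e)$ with $[abcd]>0>[abce]$. These are the arcs that leave the cut $S_{acb}$ and do not end at $b$ or $c$. By Lemma 3.3(b), at least $r_a-n_a$ arcs leave this cut, and at most $2n_a$ arcs end at $b$ or $c$. Since $r_a\le t_a$, we obtain

$$X_a\ge r_a(r_a-3n_a)-n_at_a\ge r_a^2-4n_at_a .\qquad∎$$

### 3.4 The complexity of the $k$-level of $\mathcal A(\Lambda)$

It remains to count the active pairs.

**Lemma 3.8.** $m\le18n(k+1)$.

*Proof.* Call $a,b$ *neighbors* in a subfamily $\Lambda'\subseteq\Lambda$ containing them if some point of $\gamma_{ab}$ lies strictly below all other members of $\Lambda'$. We first check that there are at most $3|\Lambda'|$ pairs of neighbors.

Let $V_a\subseteq\mathbb R^2$ be the open set over which $a$ is strictly lowest in $\Lambda'$. By (1), it is defined by the inequalities $y>g_{ab}(x)$ for $b>a$ and $y<g_{ac}(x)$ for $c<a$, where $b,c\in\Lambda'$. Its sections at fixed $x$ are intervals. Its projection to the $x$-axis is also an interval, because each condition $g_{ab}(x)<g_{ac}(x)$ defines a half-line. So the nonempty sets $V_a$ are disjoint connected regions. The regions of two neighbors share a boundary arc, so the graph of neighbors is planar, and the claim follows.

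An active pair $\{a,b\}$ lies in a triple whose vertex $p_{abc}$ has exactly $k$ surfaces below it or exactly $k$ above it. Let $m'$ be the number of pairs of the first kind. For each of them, move slightly from $p_{abc}$ along $\gamma_{ab}$, to the side that is below $c$. This gives a point of $\gamma_{ab}$ at level $k$ that is not a vertex.

Put each surface in $\Lambda'$ independently with probability $\rho=1/(k+1)$. If $a$ and $b$ are chosen and the $k$ surfaces below that point are not, then $a,b$ are neighbors. This has probability $\rho^2(1-\rho)^k\ge\rho^2/3$. Taking expectations gives $m'\rho^2/3\le3\rho n$, so $m'\le9n(k+1)$. Reflecting in the $xy$-plane gives the same bound for the pairs of the second kind. ∎

**Theorem 3.9.** *Let $\Lambda$ be a family of $n$ surfaces in general position with properties 1–3. Then $\mathcal A(\Lambda)$ has $O\bigl(n(k+1)^{3/2}\bigr)$ vertices at level $k$. In particular, for $k\ge1$ the complexity of the $k$-level is $O(nk^{3/2})$, and hence $O(nk^{5/3})$.*

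*Proof.* There are no such vertices if $k>n-3$. Otherwise, Lemma 3.7 gives $r_a\le\sqrt{X_a}+2\sqrt{n_at_a}$. Summing over $a$, and using Lemma 3.5, the Cauchy–Schwarz inequality and (2), we get

$$\frac t2=\sum_ar_a\le\sqrt{nX}+2\sqrt{6mt}\le\sqrt{nX}+\frac t4+24m .$$

Thus $t\le4\sqrt{nX}+96m$. By Lemmas 3.8 and 3.6, $m=O(n(k+1))$ and $X=O(n(k+1)^3)$. Therefore $t=O\bigl(n(k+1)^{3/2}\bigr)$. ∎

## 4. Discussion

Sharir and Ziv asked whether the bound of [SST01] extends to pseudoplanes, and whether property 4 can be relaxed. Theorem 3.9 answers both questions affirmatively. Property 4 is not needed because the proof never compares the projections of two intersection curves unless they lie on a common surface. The only motion is that of a point on one pseudoplane. The passage from there to three dimensions is made by the tournament in Lemma 3.5 and by the single sign $[bcde]$ in Lemma 3.6.

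We do not know whether the further improvement of [CQW26] holds for pseudoplanes. It would also be interesting to find an analogue of Lemma 3.3(b) that gives good bounds for pseudo-hyperplanes in four dimensions.

## References

[AACS98] P. K. Agarwal, B. Aronov, T. M. Chan and M. Sharir, On levels in arrangements of lines, segments, planes, and triangles, *Discrete Comput. Geom.* 19 (1998), 315–331.

[BFL90] I. Bárány, Z. Füredi and L. Lovász, On the number of halving planes, *Combinatorica* 10 (1990), 175–183.

[BLSWZ99] A. Björner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler, *Oriented Matroids*, 2nd ed., Cambridge University Press, 1999.

[C10] T. M. Chan, On the bichromatic $k$-set problem, *ACM Trans. Algorithms* 6 (2010).

[CQW26] Y. Cao, H. Qi and H. Wang, An $O(nk^{3/2-\varepsilon})$ bound for $k$-sets in three dimensions, arXiv:2612.48367.

[CS89] K. L. Clarkson and P. W. Shor, Applications of random sampling in computational geometry, II, *Discrete Comput. Geom.* 4 (1989), 387–421.

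[DE94] T. K. Dey and H. Edelsbrunner, Counting triangle crossings and halving planes, *Discrete Comput. Geom.* 12 (1994), 281–289.

[ELSS73] P. Erdős, L. Lovász, A. Simmons and E. G. Straus, Dissection graphs of planar point sets, in *A Survey of Combinatorial Theory*, North-Holland, 1973, 139–149.

[FW11] R. Fabila-Monroy and D. R. Wood, Colouring the triangles determined by a point set, arXiv:1109.3218.

[KB40] M. G. Kendall and B. Babington Smith, On the method of paired comparisons, *Biometrika* 31 (1940), 324–345.

[L71] L. Lovász, On the number of halving lines, *Ann. Univ. Sci. Budapest. Eötvös Sect. Math.* 14 (1971), 107–108.

[SH89] J. Snoeyink and J. Hershberger, Sweeping arrangements of curves, *Proc. 5th ACM Sympos. Comput. Geom.* (1989), 354–363.

[SST01] M. Sharir, S. Smorodinsky and G. Tardos, An improved bound for $k$-sets in three dimensions, *Discrete Comput. Geom.* 26 (2001), 195–204.

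[SZ19] M. Sharir and C. Ziv, On the complexity of the $k$-level in arrangements of pseudoplanes, arXiv:1903.07196.

[TT03] H. Tamaki and T. Tokuyama, A characterization of planar graphs by pseudo-line arrangements, *Algorithmica* 35 (2003), 269–285.

[W01] E. Welzl, Entering and leaving $j$-facets, *Discrete Comput. Geom.* 25 (2001), 351–364.
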